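# CP Eigen-bases of the Mesonic Chiral Lagrangian to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Operator bases of the mesonic chiral Lagrangian with external sources are known up to $\mathcal O(p^8)$. We construct complete and independent bases of the four $CP$ sectors at every order, in four dimensions and for any number of flavors $N_f\ge2$. For operators with at most four fields, times arbitrary powers of the flavor-singlet scalar sources, the basis is read from short tables. Each element is the $CP$ projection of one flavor structure times one Lorentz structure. For degenerate quark masses this class contains all vertices with up to four external lines. For five or more fields we obtain a closed formula whose members are long sums. No linear system has to be solved, and completeness and independence are proved in the nonlinear theory. We also find three total-derivative relations among the $\mathcal O(p^4)$ operators previously listed as independent.

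## 1 Introduction

Chiral perturbation theory (ChPT) describes the pseudoscalar mesons by an expansion in momenta and quark masses [1]. Every order $\mathcal O(p^k)$ brings new local operators, and a calculation at that order needs a basis of them. Operators that violate $C$ or $P$ enter, for instance, the description of $\eta$ decays [2].

In the sector conserving $C$ and $P$, bases with external sources are known at $\mathcal O(p^6)$ [3] and $\mathcal O(p^8)$ [4]. Li, Sun, Tang and Yu [5] constructed all four sectors up to $\mathcal O(p^8)$ for two and three flavors. To our knowledge, no basis with sources has been given beyond that order. The Hilbert series of Ref. [6] counts operators up to $\mathcal O(p^{16})$ but does not construct them. Without sources, soft amplitudes have been listed at $\mathcal O(p^{10})$ [7], and Ref. [8] gives an algorithm that is run order by order. All-order classifications exist for on-shell four-point amplitudes of scalars [9], photons and gluons [10].

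Three steps of Ref. [5] require a new matrix computation at each order. The Adler zero is imposed by solving a linear system. The off-shell sources are treated by reducing an overcomplete set, following Ref. [11]. Repeated fields are handled by computing ranks of projectors.

In this paper we obtain bases at all orders without these computations. We split each source into layers that behave as massless fields and determine the relations among their products. For up to four fields, we then choose flavor and Lorentz bases that permutations, $C$ and $P$ merely permute up to phases. The independent operators correspond to orbits.

Several ingredients come from earlier work. The homological treatment of integration by parts (IBP), and the view of amplitudes as modules over Mandelstam polynomials, are from Refs. [9,10]. The tableau count of amplitudes is from Ref. [12], and orbits of traces are used in Ref. [8]. For five or more fields we use the rank condenser of Forbes and Shpilka [13].

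Section 2 reduces the problem to helicity amplitudes. Section 3 gives the bases, proves the main theorem and compares the counts with Ref. [5]. Section 4 concludes, and Appendix A contains the proof of one lemma.

## 2 Operators and Helicity Amplitudes

### 2.1 Brief review of chiral perturbation theory

We use the building blocks of Ref. [5]. These are the traceless matrices $u_\mu$, $f_{\pm\mu\nu}$ and $\Sigma_\pm$, and the traces $\sigma_\pm$ of the scalar sources. Flavor traces are written $\langle\cdots\rangle$. The field $u_\mu$ and the covariant derivative $D_\mu$ have order one, and the other blocks have order two.

The intrinsic parity is $-$ for $u_\mu$ and $\pm$ for the blocks with subscript $\pm$. Charge conjugation transposes each block, with an extra minus sign for $f_+$. The blocks satisfy

$$D_\mu u_\nu-D_\nu u_\mu=-f_{-\mu\nu},\qquad [D_\mu,D_\nu]X=\Big[\tfrac14[u_\mu,u_\nu]-\tfrac i2f_{+\mu\nu},\,X\Big],\tag{2.1}$$

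and the equation of motion (EOM) is

$$D^\mu u_\mu=\tfrac i2\Sigma_- .\tag{2.2}$$

We write $\Box=D^\mu D_\mu$ and $J_{\pm\mu}=D^\nu f_{\pm\nu\mu}$, and a tilde denotes the dual of a two-form.

Let $\xi=(\xi_C,\xi_P)$ be a pair of signs. The space $\mathcal O_k^\xi$ consists of the Lorentz and chiral invariant polynomials of order $k$ with these $C$ and $P$ eigenvalues, modulo the EOM and modulo divergences of invariant currents. Polynomials that agree as functions of the fields are identified, so all Schouten, Bianchi and Cayley–Hamilton relations are included. As in Ref. [5], contact terms are counted, while the Wess–Zumino–Witten term, which is not an invariant polynomial, is not. We use complex coefficients and return to Hermiticity in Section 3.5.

### 2.2 Linearization

Local chiral symmetry can set the Goldstone matrix to one. What remains is an $SU(N_f)$ gauge theory with connection $v_\mu$ and unconstrained matter fields $u_\mu=2a_\mu$, $\Sigma_\pm$ and $\sigma_\pm$. The EOM simply eliminates $\Sigma_-$.

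Every covariant expression is then a polynomial in the symmetrized derivatives of $u_\mu$, $\Sigma_+$, $\sigma_\pm$ and $f_+$, the last taken modulo the linear Bianchi identity. These variables are algebraically independent. Indeed, in the Fock–Schwinger gauge they are related to the free Taylor coefficients of the fields by a triangular substitution; see, for example, Ref. [14].

Let $V$ be the vector representation, $S=\mathbb C[p_\mu]$, and $\mathfrak m\subset S$ the ideal generated by the $p_\mu$. Let $\mathcal F\subset S\otimes V$ be the submodule generated by the curl of a vector. Its only relation is the Bianchi identity, and there are exact sequences

$$0\to\mathfrak m\to S\to\mathbb C\to0,\qquad 0\to\mathcal F\to S\otimes V\to\mathfrak m\to0.\tag{2.3}$$

The variables other than the undifferentiated $\sigma_\pm$ span

$$W=\big((S\otimes V)\oplus S\oplus\mathcal F\big)\otimes\mathrm{adj}\;\oplus\;\mathfrak m\oplus\mathfrak m .\tag{2.4}$$

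The summands belong to $u_\mu$, $\Sigma_+$, $f_+$ and $D_\mu\sigma_\pm$. We call a factor from $W$ a *leg*. For degenerate quark masses every leg vanishes in the vacuum, so an operator with $n$ legs has no vertex with fewer than $n$ external lines.

For an $S$-module $X$, let $H_q(X)$ be the homology of the Koszul complex $\Lambda^qV\otimes X$, whose differential is the divergence. On a tensor product, $p_\mu$ acts as the total momentum. Thus $H_0$ consists of operators modulo IBP, and $H_1$ consists of conserved currents modulo divergences of two-forms. A superscript $L$ denotes Lorentz invariants, and "inv" denotes Lorentz and flavor invariants.

**Lemma 1.** *Let $K$ be a finite-dimensional filtered complex in degrees $q\ge0$. Lifts of a basis of $H_0(\operatorname{gr}K)$ span $H_0(K)$ and obey at most $\dim H_1(\operatorname{gr}K)$ independent relations.*

*Proof.* In the spectral sequence of the filtration, no differential leaves degree zero. The ranks of those entering it add up to at most $\dim H_1(\operatorname{gr}K)$. ∎

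We apply this at fixed order and in a fixed $CP$ sector. Taking invariants commutes with homology, since all groups involved are reductive.

**Lemma 2.** *Lift bases of the spaces $H_0(\operatorname{Sym}^nW)^{\rm inv}$, $n\ge0$, to covariant operators, and multiply them by all monomials in $\sigma_\pm$. The result is a basis of the nonlinear operator space.*

*Proof.* Filter by the number of legs. Commutators of derivatives, the nonlinear terms of the Bianchi identity, and derivatives acting on $\sigma_\pm$ all add a leg. The graded algebra is therefore $\mathbb C[\sigma_\pm]\otimes\operatorname{Sym}W$, with $D_\mu$ acting only on $\operatorname{Sym}W$. By Lemma 1 it suffices to show that $H_1(\operatorname{Sym}^nW)^{\rm inv}=0$.

For any module $Y$, the product $S\otimes Y$ is free and has no higher homology. This disposes of all products containing $u_\mu$ or $\Sigma_+$. Tensoring (2.3) with $Y$ gives, for $q\ge1$,

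$$H_q(\mathfrak m\otimes Y)=H_{q+1}(Y),\qquad H_q(\mathcal F\otimes Y)=H_{q+2}(Y).$$

Since $H_q(\mathbb C)=\Lambda^qV$, we obtain $H_1(\mathfrak m^{\otimes a}\otimes\mathcal F^{\otimes b})=\Lambda^{1+a+2b}V$. This contains a Lorentz scalar only for $(a,b)=(1,1)$ or $(3,0)$. The first case has no flavor singlet. The second is spanned by the current $\epsilon^{\mu\nu\rho\lambda}D_\nu\sigma\,D_\rho\sigma'\,D_\lambda\sigma''$. It is antisymmetric in three singlets, and only two exist. ∎

### 2.3 Off-shell structure of the sources

Let $p_\mu$ act on the spinor ring $\mathbb C[\lambda,\tilde\lambda]$ as $\lambda\tilde\lambda$. Three submodules are needed:

- The helicity-zero part $\Phi\cong S/p^2S$ describes a massless scalar.
- Its part of positive degree, $U\cong\mathfrak m/p^2S$, describes a vector without curl or divergence.
- The parts of helicity $\pm1$ form $\Gamma=\Gamma^+\oplus\Gamma^-$ and describe a free Maxwell field strength.

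| Kind | Module | Legs | Order |
|---|---|---|---|
| hard, $\phi$ | $\Phi$ | $\Box^a\Sigma_\pm\ (a\ge0)$, $\ \Box^a\sigma_\pm\ (a\ge1)$ | $2+2a$ |
| soft, $x_\mu$ | $U$ | $u_\mu$; $\ D_\mu\sigma_\pm$; $\ \Box^aJ_{\pm\mu}\ (a\ge0)$ | $1$; $\ 3$; $\ 3+2a$ |
| helicity, $F_{\mu\nu}$ | $\Gamma$ | $\Box^af_{\pm\mu\nu}\ (a\ge0)$ | $2+2a$ |

*Table 1. The legs. Each inherits the flavor, $C$ and $P$ properties of its building block.*

**Lemma 3.** *$W$ has a filtration by submodules whose layers are the entries of Table 1. It is finite at each order and respects all the symmetries.*

*Proof.* The submodules $p^{2a}S$ filter $S$ with layers $\Phi$, which gives $\Box^a\Sigma_+$. The module $\mathfrak m$ contains $p^2S$ with quotient $U$, which gives $D_\mu\sigma_\pm$ and $\Box^a\sigma_\pm$. By (2.3), the module $S\otimes V$ of $u_\mu$ contains a copy of $\mathcal F$, generated by $f_-$, with quotient $\mathfrak m$. This quotient gives $u_\mu$ and, through (2.2), $\Box^a\Sigma_-$.

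It remains to filter $\mathcal F$. Contracting the Bianchi identity with $p$ gives

$$p^2f_{\mu\nu}=p_\mu J_\nu-p_\nu J_\mu ,\tag{2.5}$$

so $\mathcal F\supset SJ\supset p^2\mathcal F$. The first quotient is $\Gamma$. In the second, $J$ has neither curl nor divergence, so that layer is a quotient of $U$.

Let $y$ count the order, with $U$ generated at order three. The dimension series of $\mathcal F$, $\Gamma$ and $U$, multiplied by $(1-y)^4$, are

$$6y^2-4y^3+y^4,\qquad 6y^2-8y^3+2y^4,\qquad 4y^3-7y^4+4y^5-y^6 .$$

The first, times $1-y^2$, is the sum of the other two. Multiplication by $p^2$ is injective on $\mathcal F\subset S\otimes V$. Hence the second layer is all of $U$, and both layers repeat with each power of $\Box$. ∎

Number the layers consecutively and filter $W^{\otimes n}$ by the sum of these numbers. This filtration respects the permutation group $S_n$. Its graded pieces are sums of products $X=X_1\otimes\cdots\otimes X_n$ of layers.

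### 2.4 Adler zero and integration by parts

Let $\hat X$ be obtained from $X$ by replacing every $U$ with $\Phi$. Then $H_0(\hat X)^L$ is the usual space of contact amplitudes: polynomials in $\langle ij\rangle$ and $[ij]$ of the given helicities, modulo momentum conservation.

**Lemma 4.** *(a) For $n\ge4$, $H_q(X)=0$ for all $q\ge1$. The image of $H_0(X)^L$ in $H_0(\hat X)^L$ is spanned by the bracket monomials in which the label of every soft leg occurs. The kernel is zero unless $X=U^{\otimes4}$, where it is spanned by*

$$\mathcal E=\epsilon^{\mu\nu\rho\lambda}x_{1\mu}x_{2\nu}x_{3\rho}x_{4\lambda}.$$

*(b) For $n=3$, $H_1(X)=0$ unless $X=U^{\otimes3}$, where it is spanned by the current $\epsilon^{\mu\nu\rho\lambda}x_{1\nu}x_{2\rho}x_{3\lambda}$. Up to relabeling, the following structures are bases of the nonzero spaces $H_0(X)^L$:*

$$\begin{gathered}\phi_1\phi_2\phi_3,\qquad(\phi_1D_\mu\phi_2-\phi_2D_\mu\phi_1)\,x_3^\mu,\qquad\phi_1\,x_2\!\cdot\!x_3,\\ \phi_1F_2^{\mu\nu}F_{3\mu\nu},\quad\phi_1\tilde F_2^{\mu\nu}F_{3\mu\nu},\qquad F_1{}^\mu{}_\nu F_2{}^\nu{}_\rho F_3{}^\rho{}_\mu,\quad\tilde F_1{}^\mu{}_\nu F_2{}^\nu{}_\rho F_3{}^\rho{}_\mu,\\ F_1^{\mu\nu}x_{2\mu}x_{3\nu},\quad\tilde F_1^{\mu\nu}x_{2\mu}x_{3\nu}.\end{gathered}\tag{2.6}$$

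The proof is in Appendix A.

A bracket monomial is turned into an operator as usual. Each pair $\lambda_i\tilde\lambda_i$ is a derivative on leg $i$, except that one such pair represents the soft leg $x_{i\mu}$ itself. An excess $\lambda_i\lambda_i$ or $\tilde\lambda_i\tilde\lambda_i$ represents a chiral half of $F_i$. The derivatives may be placed in any order, because Lemma 1 allows any lift.

## 3 Pure Mesonic Operators

### 3.1 Trace basis and CP eigen-operators

Put $\omega=e^{2\pi i/3}$ and

$$\delta_s=\langle12\rangle\langle34\rangle,\quad\delta_t=\langle13\rangle\langle24\rangle,\quad\delta_w=\langle14\rangle\langle23\rangle,\quad\delta_\pm=\delta_s+\omega^{\pm1}\delta_t+\omega^{\mp1}\delta_w ,$$

where the brackets in this subsection are flavor traces over the numbered legs.

| Adjoint legs | $N_f=2$ | $N_f=3$ | $N_f\ge4$ |
|---|---|---|---|
| 0 | $1$ | $1$ | $1$ |
| 2 | $\langle12\rangle$ | $\langle12\rangle$ | $\langle12\rangle$ |
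| 3 | $\langle1[2,3]\rangle$ | $\langle1[2,3]\rangle,\ \langle1\{2,3\}\rangle$ | $\langle1[2,3]\rangle,\ \langle1\{2,3\}\rangle$ |
| 4 | $\delta_s,\delta_t,\delta_w$ | six $\langle1ijk\rangle$, $\ \delta_\pm$ | six $\langle1ijk\rangle$, $\ \delta_s,\delta_t,\delta_w$ |

*Table 2. Flavor bases. A single adjoint leg has no invariant.*

Products of traces span the invariants. For four adjoint legs the dimensions are $3$, $8$ and $9$ [8]. At $N_f=3$ the one Cayley–Hamilton relation equates $\delta_s+\delta_t+\delta_w$ to the sum of the six single traces, and we have removed that combination. So Table 2 lists bases.

For $n=3,4$, a *monomial* $\mathsf m$ consists of an ordered list of $n$ legs, a flavor structure from Table 2, and a Lorentz structure from Section 3.2 or 3.3. The group $G=S_n\times\{1,C\}\times\{1,P\}$ acts as follows:

- $S_n$ relabels the legs.
- $C$ reverses the traces and gives a minus sign for each leg built from $f_+$.
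- $P$ exchanges angle and square spinor brackets, reverses $\epsilon$, and multiplies by the intrinsic parities.

Our structures are chosen so that $G$ maps each monomial to a phase times a monomial.

Let $\chi_\xi$ be the character of $G$ that equals $1$ on $S_n$ and $\xi_C,\xi_P$ on $C,P$. Call the orbit of $\mathsf m$ *admissible* if every $g\in G$ that maps $\mathsf m$ to a multiple of itself satisfies $g\mathsf m=\chi_\xi(g)\mathsf m$.

The projection $\sum_g\chi_\xi(g)\,g\mathsf m$ is nonzero exactly for admissible orbits, and different orbits involve disjoint sets of monomials. These projections are therefore a basis of the Bose-symmetric subspace in the sector $\xi$. The sum over $S_n$ is automatic once $\mathsf m$ is read as a product of fields, so the corresponding operator is

$$(1+\xi_CC)(1+\xi_PP)\,\mathsf m .\tag{3.1}$$

### 3.2 Operators with up to three legs

With no legs there is only the constant. With one leg there is nothing, since $H_0(\mathfrak m)=V$ has no scalar.

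With two legs, a basis is

$$\langle u^\mu u_\mu\rangle,\quad\langle\tilde f_+^{\mu\nu}f_{+\mu\nu}\rangle,\quad\langle\Sigma_i\Box^a\Sigma_j\rangle,\quad\langle f_i^{\mu\nu}\Box^af_{j\mu\nu}\rangle,\quad D^\mu\sigma_i\,\Box^aD_\mu\sigma_j,\tag{3.2}$$

where $a\ge0$ and $(i,j)=(+,+),(+,-),(-,-)$.

To see this, use IBP to reduce one leg to a generator of its module in (2.4). If that module is free, no IBP relation remains. Up to powers of $\Box$, the structures available for the other leg are:

- the scalar $\Sigma_+$ in $S$;
- the scalar $D\!\cdot\!u$ and the vectors $u_\mu$ and $D_\mu D\!\cdot\!u$ in $S\otimes V$;
- the vector $J_{+\mu}$ and the two-forms $f_+,\tilde f_+$ in $\mathcal F$, which contains no scalar;
- the vector $D_\mu\sigma_\pm$ in $\mathfrak m$.

Equations (2.1) and (2.2) convert the products containing $u_\mu$ or $\Sigma_+$ into those of (3.2).

Only $f_+f_+$ and $D\sigma D\sigma$ have no free factor. By (2.5) and the Bianchi identity, $\langle\tilde f_+\Box^af_+\rangle$ is a total derivative in the linearized theory for $a\ge1$. For $a=0$ it lies in the lowest degree of $\mathcal F\otimes\mathcal F$ and is nonzero. The remaining terms have independent two-point vertices.

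With three legs we start from (2.6). At the linear level, the curls of the soft legs $u$, $\Box^aJ_\pm$ and $D\sigma_\pm$ are $-f_-$, $\Box^{a+1}f_\pm$ and $0$. Thus every helicity leg except $f_+$ itself is the curl of exactly one adjoint soft leg.

For a triple of soft legs define

$$E_i=\epsilon^{\mu\nu\rho\lambda}\,p_{i\mu}\,x_{1\nu}x_{2\rho}x_{3\lambda},\qquad i=1,2,3 .$$

Up to normalization, the nonzero $E_i$ run once over the structures $\tilde Fxx$ with $F\neq f_+$. The divergence of the current in Lemma 4(b) gives

$$E_1+E_2+E_3=0 .$$

Different triples give independent relations, provided that at least one leg is adjoint. The current made of three singlets vanishes by Bose symmetry. We have therefore found as many relations as there are invariant classes in $H_1$ of the graded complex, and by Lemma 1 there are no others.

The three-leg Lorentz structures are accordingly those of (2.6), with $\tilde Fxx$ kept only for $F=f_+$, together with

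$$\begin{cases}E_1+\omega^{\pm1}E_2+\omega^{\mp1}E_3&\text{for three adjoint soft legs},\\ E_i-E_j&\text{for two adjoint soft legs } i,j\text{ and one singlet}.\end{cases}\tag{3.3}$$

A permutation permutes the $E_i$ and multiplies them by its sign, so it permutes (3.3) up to phases.

### 3.3 Operators with four legs

From here on, $\langle ij\rangle$ in a Lorentz structure is a spinor bracket. Let $s,t,w=2p_1\!\cdot\!p_2,\ 2p_1\!\cdot\!p_3,\ 2p_1\!\cdot\!p_4$, so that $s+t+w=0$, and define

$$z=s+\omega t+\omega^2w,\qquad\bar z=s+\omega^2t+\omega w .$$

The transpositions $(12)$ and $(34)$ send $z\to\bar z$. The transpositions $(14)$ and $(23)$ send $z\to\omega\bar z$, while $(13)$ and $(24)$ send $z\to\omega^2\bar z$. The action on $\bar z$ is the conjugate one.

Also put $\kappa=[12][34]/s$. Momentum conservation gives $\kappa t=[13][42]$ and $\kappa w=[14][23]$, and $\kappa^2$ is permutation invariant.

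The Lorentz structures are

$$B\,z^\alpha\bar z^\beta,\qquad r=\alpha+\beta,\tag{3.4}$$

together with the two additional elements in the first row of Table 3. Other helicity assignments are obtained by relabeling and by parity.

| Helicities | $B$ | Allowed $r$, with $\nu$ soft legs |
|---|---|---|
| $0\,0\,0\,0$ | $1$ | $r\ge\min(\nu,2)$; add $p_i\!\cdot\!p_j$ if exactly $i,j$ are soft; add $\mathcal E$ if $\nu=4$ |
| $+\,0\,0\,0$ | $[12]\langle23\rangle[31]$ | $r\ge0$ if $\nu\le2$; $\ r\ge1$ if $\nu=3$ |
| $+\,+\,0\,0$ | $[12]^2$ | $r\ge\min(\nu,1)$ |
| $+\,-\,0\,0$ | $[13]^2\langle32\rangle^2$ | $r\ge0$ |
| $+\,+\,+\,0$ | $[12][23][31]$ | $r\ge\nu$ |
| $+\,+\,-\,0$ | $[12]^3\langle13\rangle\langle23\rangle$ | $r\ge0$ |
| $+\,+\,+\,+$ | $\kappa^2$ | $r\ge2$ |
| $+\,+\,+\,-$ | $[12]^2[23][31]\langle14\rangle\langle24\rangle$ | $r\ge0$ |
| $+\,+\,-\,-$ | $[12]^2\langle34\rangle^2$ | $r\ge0$ |

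*Table 3. Four-leg Lorentz structures. Under a transposition of two legs of equal helicity, $B$ is odd in the second, fifth and sixth rows and even in the others.*

**Lemma 5.** *Table 3 gives a basis of $H_0(X)^L$ for every product $X$ of four layers.*

*Proof.* First suppose that no leg is soft. By Ref. [12], amplitudes with $N$ angle and $\tilde N$ square brackets have a basis of semistandard tableaux with two rows of length $N+\tilde N$, in which the label $i$ occurs $\tilde N-2h_i$ times. These count the $SL_2$ invariants in a product of four irreducible representations. Their number is

$$1+\min\big(\tilde N-2h_{\max},\;N+2h_{\min}\big),$$

or zero if this is negative. In each row of Table 3 the number is $r+1$ at the degree of (3.4), and it is zero below the listed range. The $r+1$ elements (3.4) are polynomial, and they are independent as functions on four-point kinematics. Hence they form a basis.

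With soft legs, Lemma 4(a) asks for the span of the monomials containing every soft label. This span is closed under multiplication by $s,t,w$. Moreover, each of $s,t,w$ can be written as $2p_i\!\cdot\!p_j$ with $i$ any chosen leg, so such a factor can supply any one missing label. The rows with scalars go as follows.

- For $0000$, no label occurs at $r=0$, and a monomial at $r=1$ is a single $p_i\!\cdot\!p_j$. At $r=2$, the element $s^2=4(p_1\!\cdot\!p_2)(p_3\!\cdot\!p_4)$ and its permutations $t^2,w^2$ span the space and contain all four labels.
- For $+000$, the antisymmetry of $B$ lets us write it with any two scalar labels. A monomial at $r=0$ has only one angle bracket, so it cannot contain three.
- For $++00$ and $+++0$, there is no angle bracket at $r=0$, hence no scalar label. At $r=1$ one label can be supplied. For $++00$, both labels occur in $2[12]^2p_3\!\cdot\!p_4$ and in $[12][13]\langle34\rangle[42]=-[12]^2t$.
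- For $+-00$, we have $B=-[13]\langle32\rangle[14]\langle42\rangle$. For $++-0$, we have $B\propto[12][14][24]\langle34\rangle^2$. These forms contain every scalar label.

Finally, $\mathcal E$ is the kernel in Lemma 4(a). It is distinguished from the other three structures of the same degree by parity. ∎

The proof also shows how to write each element of Table 3 with all soft labels present, and hence as an operator.

### 3.4 Operators with five or more legs

Fix a multiset of $n\ge5$ legs, with leg $\ell$ occurring $n_\ell$ times, an order $k$ and a sector $\xi$. We call the corresponding part of $H_0$ of the graded complex a *block*.

By Lemma 4(a), the higher homology vanishes. The dimension $D$ of the block is therefore exactly the Euler characteristic, namely the coefficient of $y^k\prod_\ell\theta_\ell^{n_\ell}$ in

$$\int dg\;\chi_\xi(g)\,\det{}_V(1-yg)\prod_\ell\det{}_{X_\ell}\big(1-\theta_\ell\,y^{\Delta}g\big)^{-1}.\tag{3.5}$$

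Here $\Delta$ is the order, $X_\ell$ includes the flavor representation, and $dg$ is the normalized Haar measure on $O(4)\times(SU(N_f)\rtimes\{1,C\})$. The character $\chi_\xi$ is constant on the four components of this group. This is the integral of Ref. [6], with the legs of Table 1 in place of the building blocks.

Consider all products of a trace monomial with a bracket monomial containing every soft label, at the given order. List their projections (3.1) in any order as $v_1,\dots,v_M$. They span the block.

**Lemma 6.** *For any transcendental number $\tau$, a basis of the block is*

$$O_j=\sum_{i=1}^M\tau^{\,ij}\,v_i,\qquad j=1,\dots,D .\tag{3.6}$$

*Proof.* This is the argument of Ref. [13]. All relations among the $v_i$ have algebraic coefficients. In a suitable basis, their coordinates thus form a $D\times M$ matrix $A$ of rank $D$ with algebraic entries. By the Cauchy–Binet formula, the determinant of the coordinates of the $O_j$ is

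$$\sum_{i_1<\dots<i_D}\det A_{i_1\dots i_D}\;\det\big(\tau^{\,j\,i_l}\big)_{l,j}.$$

The second factor is a polynomial in $\tau$ of degree $\sum_l l\,i_l$.

Let $i_l^*$ be the largest $i$ for which columns $i,\dots,M$ have rank $D-l+1$. The columns $i_1^*,\dots,i_D^*$ are independent, and every nonzero minor has $i_l\le i_l^*$ for all $l$. Exactly one term therefore attains the highest degree. The sum is a nonzero polynomial with algebraic coefficients and cannot vanish at $\tau$. ∎

### 3.5 The complete basis

**Theorem.** *Let $N_f\ge2$. Take the following operators, for all four sectors and all orders:*

1. *the constant and the two-leg operators (3.2);*
2. *for three and four legs, the operator (3.1) for one monomial in each admissible orbit;*
3. *for five or more legs, the operators (3.6) for each block.*

*Multiply them by all monomials in $\sigma_+$ and $\sigma_-$. For every $k$ and $\xi$, the products of order $k$ in the sector $\xi$ form a basis of $\mathcal O_k^\xi$.*

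*Proof.* By Lemma 2 it suffices to give a basis of $H_0(\operatorname{Sym}^nW)^{\rm inv}$ for each $n$. Sections 3.1 and 3.2 do this for $n\le3$. For $n\ge4$, Lemmas 1, 3 and 4(a) show that lifts of bases of the blocks form a basis. Those bases are given by Lemma 5 and the orbit rule for $n=4$, and by Lemma 6 for $n\ge5$. ∎

The basis can be chosen Hermitian. Hermitian conjugation commutes with $C$ and $P$. It reverses traces and helicities and conjugates $\omega$, so it permutes the leading terms in items 1 and 2 up to phases. A conjugate pair is replaced by $O+O^\dagger$ and $i(O-O^\dagger)$. A self-conjugate element is rephased and replaced by its Hermitian part. In item 3, one uses the Hermitian combinations $v_i+v_i^\dagger$ and $i(v_i-v_i^\dagger)$ as the spanning set and takes $\tau$ real.

### 3.6 Operator counting

**The type $fu^3$ at all orders.** Let legs $2,3,4$ be $u_\mu$, and write $Z_{\alpha\beta}=Bz^\alpha\bar z^\beta$. Table 3 offers two choices for leg 1:

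- $\Box^af_\pm$, with $B=[12]\langle23\rangle[31]$ or its parity image, $r\ge1$ and $k=4+2a+2r$;
- $\Box^aJ_\pm$, with $B=1$, $r\ge2$ and $k=2+2a+2r$.

Let $\eta$ be the sign of $B$ under $(34)$, which is $-1$ in the first case and $+1$ in the second. Let $T$ be the sign under reversal of the traces, so that $C=\mp T$ when leg 1 is built from $f_\pm$.

The six single traces form one free orbit of $S_3$. The reversal of the trace $\langle1324\rangle$ equals its image under $(34)$. For $N_f=3$ the orbit rule therefore gives

$$\begin{aligned}&\langle1324\rangle\,(Z_{\alpha\beta}+T\eta\,Z_{\beta\alpha}),&&\alpha\ge\beta,\quad T=\pm,\\&\delta_+Z_{\alpha\beta},&&\alpha-\beta\equiv2\ (\mathrm{mod}\ 3),\quad T=+,\\&\epsilon^{\mu\nu\rho\lambda}\langle\Box^aJ_{\pm\mu}\,u_\nu u_\rho u_\lambda\rangle,&&k=6+2a,\quad T=-,\end{aligned}\tag{3.7}$$

with vanishing combinations omitted. For $N_f=2$ the list is $\delta_s(Z_{\alpha\beta}+\eta Z_{\beta\alpha})$, with $\alpha\ge\beta$ and $T=+$.

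An operator with a helicity leg occurs once in each parity. One with $J_\pm$ has $P=\mp$, or $P=\pm$ if it contains $\epsilon$. Counting these lists in the order $(C{+}P{+},\,C{+}P{-},\,C{-}P{+},\,C{-}P{-})$ gives:

| | $p^6$ | $p^8$ | $p^{10}$ |
|---|---|---|---|
| $N_f=2$ | $(3,1,1,3)$ | $(6,2,2,6)$ | $(11,4,4,11)$ |
| $N_f=3$ | $(7,4,4,7)$ | $(14,10,10,14)$ | $(24,17,17,24)$ |

The first two columns agree with the types $Dfu^3$ and $D^3fu^3$ of Ref. [5].

**Order $p^6$ for two flavors.** A check involving all of Sections 3.2 and 3.3 is the following count.

| Class | $C{+}P{+}$ | $C{+}P{-}$ | $C{-}P{+}$ | $C{-}P{-}$ |
|---|---|---|---|---|
| lower orders times $\sigma_\pm$ | 14 | 13 | 2 | 2 |
| two legs | 6 | 2 | 0 | 1 |
| three legs | 13 | 12 | 8 | 10 |
| four legs | 23 | 13 | 9 | 11 |
| $fu^4$, $Du^5$, $u^6$, taken from Ref. [5] | 5 | 2 | 2 | 3 |
| total | 61 | 42 | 21 | 27 |

The totals are those of Ref. [5].

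**Order $p^4$.** The theorem gives $(10,5,0,2)$ for $N_f=2$ and $(12,6,0,2)$ for $N_f=3$. Ref. [5] lists $(10,6,2,2)$ and $(12,7,2,2)$.

The difference can be seen directly. In differential-form notation, (2.1) gives $Du=-f_-$ and $Df_\pm=\frac i2[f_\mp,u]$. Hence

$$d\langle u^3\rangle=-3\langle f_-u^2\rangle,\qquad d\langle uf_\pm\rangle=-\langle f_-f_\pm\rangle+i\langle f_\mp u^2\rangle .$$

Both $C{-}P{+}$ operators of Ref. [5] are thus total derivatives, and two of its $C{+}P{-}$ operators are proportional modulo IBP. The presence of exceptional currents at this order in the $C$- or $P$-violating sectors was noted in Ref. [6].

## 4 Conclusion

We have extended the $CP$ eigen-bases of the mesonic chiral Lagrangian from $\mathcal O(p^8)$ and $N_f=2,3$ to every order and every $N_f\ge2$. The construction includes off-shell sources, $\epsilon$-tensor terms and all four-dimensional identities.

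For up to four legs the basis is given by Tables 1–3 and Eqs. (2.6), (3.2) and (3.3). For degenerate quark masses it covers, at all orders, the local terms in processes such as $\pi\pi\to\pi\pi$, $\gamma\gamma\to\pi\pi$, $\gamma\pi\to\pi\pi$ and off-shell light-by-light scattering.

For five or more legs the result is weaker in practice. Equation (3.6) is a proven basis, but it comes from a general linear-algebra device and its members are long sums. We have not found a basis of short operators there. Since traceless mass insertions count as legs, this limitation also affects four-point vertices for unequal quark masses.

## A Proof of Lemma 4

**Products without soft legs.** A product of $l$ modules $\Phi$ or $\Gamma^\pm$ is a helicity weight space of the polynomial ring in $4l$ spinor components. Its Koszul complex is a direct summand of that of the four quadrics $\sum_i\lambda_i\tilde\lambda_i$.

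Split the zero locus of these quadrics by the rank of the $2\times l$ matrix $\lambda$. The strata of rank $2$, $1$ and $0$, when present, have dimensions $4l-4$, $3l-1$ and $2l$. The codimension is therefore $4$ for $l\ge3$, and $3,2,0$ for $l=2,1,0$.

The Koszul homology of four homogeneous polynomials vanishes in degrees above four minus this codimension [15, Theorem 1.6.17]. Thus

$$H_q=0\quad\text{for } q>b_l,\qquad b_0=4,\quad b_1=2,\quad b_2=1,\quad b_l=0\ \ (l\ge3).\tag{A.1}$$

**Soft legs.** Tensor together the sequences $0\to U\to\Phi\to\mathbb C\to0$ for all soft legs. This gives an exact sequence

$$0\to X\to K^0\to K^1\to\cdots ,$$

where $K^0=\hat X$, and $K^m$ is the sum of the products obtained from $\hat X$ by deleting $m$ formerly soft legs.

The associated spectral sequence gives $H_j(X)$ a filtration whose factors are subquotients of $H_{j+m}(K^m)$. The factor with $m=0$ is the image in $H_j(\hat X)$. By (A.1), a factor can be nonzero only if

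$$j+m\le b_{n-m}.\tag{A.2}$$

**Part (a).** For $n\ge4$ and $j\ge0$, the only solutions of (A.2) are $j=m=0$, and $j=0$ with $m=n=4$. This proves the vanishing of the higher homology.

The second solution requires $X=U^{\otimes4}$ and contributes at most $\Lambda^4V$ to the kernel. The element $\mathcal E$ is nonzero in $H_0(X)$, because it lies in the lowest degree of $X$. Its image is $\epsilon(p_1,p_2,p_3,p_4)=0$, so it spans the kernel.

By the first fundamental theorem for $SL_2$, the space $X^L$ is spanned by bracket monomials of positive degree in every soft leg. This gives the image.

**Part (b).** For $n=3$ and $j=1$, (A.2) forces $m=3$. So $H_1(X)$ is at most $\Lambda^4V$, and it can be nonzero only for $X=U^{\otimes3}$. The stated current is conserved and lies in the lowest degree of $X$, so it spans $H_1(X)$.

For $j=0$, give each spinor degree $\frac12$ and each factor of $V$ in the Koszul complex degree $1$. We find the degrees in which $H_m(K^m)$ can contain a Lorentz scalar.

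*Case $m=0$.* Three-point momentum conservation kills every product of an angle and a square bracket. The amplitudes are $1$, $[12]^2$ and $[12][23][31]$, up to relabeling and parity. Their degrees are $0$, $2$ and $3$.

*Case $m=1$.* The vectors made of two legs form a free module over $\mathbb C[\langle12\rangle,[12]]$ with generators $\lambda_i\tilde\lambda_j$. The vectors $p_1$ and $p_2$ have the same nonzero divergence, and the other two generators are conserved. The conserved vectors are thus generated by

$$p_1-p_2,\qquad\lambda_1\tilde\lambda_2,\qquad\lambda_2\tilde\lambda_1 .$$

Their multiples by $\langle12\rangle$ are the divergences of the three two-forms $\lambda_i\lambda_j$. Their multiples by $[12]$ are the divergences of the $\tilde\lambda_i\tilde\lambda_j$. The last two generators have half-integer helicities. Only $p_1-p_2$ remains, which requires three helicity-zero legs, at least one of them soft, and degree $2$.

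*Case $m=2$.* The only two-forms made of one leg are $\lambda\lambda$ and $\tilde\lambda\tilde\lambda$. This requires one helicity leg, two soft legs and degree $3$.

*Case $m=3$.* The space $\Lambda^3V$ has no scalar.

It remains to inspect $X$ in these degrees. A soft or helicity leg has degree at least one. So $U^{\otimes3}$ has nothing in degrees $0$ and $2$, and $\Gamma\otimes\Gamma\otimes U$ has nothing in degree $2$.

For $\Phi\otimes\Phi\otimes U$, degree $2$ contains two scalars and one total derivative, which leaves the second structure of (2.6). In every other case the degree found is the lowest degree of $X$. There are then no total derivatives, and the scalars are the remaining structures of (2.6). ∎
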